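\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The gap theorem on the four-sphere]{An elementary proof of the gap theorem\\ for positive Einstein metrics on the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akutagawa, Endo and Seshadri proved that a positive Einstein metric on $S^4$ is round if its Yamabe constant exceeds $8\sqrt{2}\pi-\varepsilon_0$, for some universal $\varepsilon_0>0$. We give a short direct proof that uses no convergence theory. Near equality in the Gursky--LeBrun inequality forces $\det W^+>0$ at every point, and this would give $S^4$ an almost complex structure.
\end{abstract}

\maketitle

\section{Introduction and main results}

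A Riemannian metric $g$ is called {\it positive Einstein} if ${\rm Ric}_g=\lambda g$ for a constant $\lambda>0$. Some spheres of higher dimension carry infinitely many non-homothetic metrics of this kind \cite{Bohm}. On $S^4$, the classical question is whether each one is homothetic to the round metric $g_{\mathbb S}$. The answer is yes under positive sectional curvature \cite{Cheng}, \cite{GM}, and under $T^2$-symmetry \cite{BL}. It is also yes when the Yamabe constant $Y(S^4,[g])$ is not too far below $Y(S^4,[g_{\mathbb S}])=8\sqrt6\pi$:

\begin{thm}[Gursky \cite{G}]\label{Gursky}
A positive Einstein metric $g$ on $S^4$ with
$$
Y(S^4,[g])\ge \tfrac{1}{\sqrt3}\,Y(S^4,[g_{\mathbb S}])=8\sqrt2\pi
$$
is homothetic to $g_{\mathbb S}$.
\end{thm}

The purpose of this note is to give a simpler proof of the following improvement.

\begin{thm}[Akutagawa--Endo--Seshadri \cite{AES}]\label{Main}
There is a universal constant $\varepsilon_0>0$ such that every positive Einstein metric $g$ on $S^4$ with
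$$
Y(S^4,[g])>\tfrac{1}{\sqrt3}\,Y(S^4,[g_{\mathbb S}])-\varepsilon_0
$$
is, after rescaling, isometric to $g_{\mathbb S}$.
\end{thm}

We deduce it from an estimate for the self-dual Weyl curvature $W^+$, valid without any assumption on the topology.

\begin{prop}\label{Key}
There is a universal constant $\delta>0$ for which the following holds. Let $(M,g)$ be a closed, connected, oriented, positive Einstein $4$-manifold with $W^+\not\equiv0$. If $\det W^+\le0$ at some point, then
$$
\int_M|W^+|^2\,d\mu_g\ \ge\ \frac{1+\delta}{24}\,Y(M,[g])^2 .
$$
\end{prop}

With $\delta=0$, and without the condition on $\det W^+$, this is the inequality of Gursky \cite{G} and Gursky--LeBrun \cite{GL}.

The proof of Theorem \ref{Main} in \cite{AES} is by contradiction. It applies the orbifold compactness and bubbling theory of Einstein metrics \cite{Anderson}, \cite{BKN} to a sequence of counterexamples. Singularities of the limit are excluded by means of the positive mass theorem, the Crisp--Hillman theorem on spherical space forms embedded in $S^4$ \cite{CH}, and the orbifold signature formula with an eta invariant. Theorem \ref{Gursky} is then applied to the limit. That route also gives a compactness theorem and a finiteness theorem for the moduli space, which we do not consider here.

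Our proof uses none of these results, not even Theorem \ref{Gursky}, and deals with one metric at a time. Completing a square in the Gursky--LeBrun argument bounds the integral of an explicit function $\Phi\ge0$ of $W^+$ by the deficit in their inequality. If $\det W^+\le0$ somewhere, then $\Phi$ is comparable to $\max|W^+|^2$ at some point. By the maximum principle it remains so on a ball of radius comparable to $(\max|W^+|)^{-1/2}$. In dimension four, the contribution of this ball to the integral has a lower bound independent of $\max|W^+|$, so concentration of curvature needs no separate treatment.

The use of $|W^+|^{1/3}$ as a test function is due to \cite{G}, \cite{GL}, and the first part of the proof of Lemma \ref{Integral} is their computation (see also the account in \cite{Cheng}). Lemma \ref{Gradient} is the standard Bernstein argument, as in Shi's derivative estimates \cite{Shi}. The significance of the pointwise condition $\det W^+>0$ was discovered by Wu \cite{Wu} (see also \cite{LeBrun}, \cite{CD}), who related it to conformally K\"ahler geometry. We need only its elementary consequence that $W^+$ has a distinguished eigenline. What is added here is the remainder term $\Phi$ and the passage from an integral bound to this pointwise condition.

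In \S\,2 we fix conventions and derive Theorem \ref{Main} from Proposition \ref{Key}. Section 3 contains the two estimates on which the proposition rests, and \S\,4 contains its proof.

\section{Preliminaries and proof of Theorem \ref{Main}}

Let $(M,g)$ be a closed, connected, oriented, positive Einstein $4$-manifold, of volume $V$. All our statements are scale invariant, so we assume throughout that ${\rm Ric}_g=3g$. The scalar curvature is then $12$. Integrals are over $M$ with respect to $d\mu_g$, and $\Delta={\rm tr}\,\nabla^2$.

The Yamabe constant $Y=Y(M,[g])$ is by definition the largest number such that
\begin{equation}\label{Yamabe}
Y\Big(\int f^4\Big)^{1/2}\le\int f\,(-6\Delta f+12f)
\end{equation}
for all smooth functions $f>0$. The Sobolev embedding $H^1\subset L^4$ and the choice $f=1$ give
\begin{equation}\label{YV}
0<Y\le12\sqrt V .
\end{equation}

We regard $W^\pm$ as trace-free symmetric endomorphisms of the rank three bundles $\Lambda^\pm$, with $|W^\pm|^2={\rm tr}\,(W^\pm)^2$. The curvature operator of $g$ is $(W^++I)\oplus(W^-+I)$, and its first summand is the curvature of the bundle $\Lambda^+$. The Chern--Gauss--Bonnet and signature formulas \cite{Besse} read
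\begin{equation}\label{GB}
8\pi^2\chi(M)=\int\big(|W^+|^2+|W^-|^2\big)+6V,\qquad
12\pi^2\tau(M)=\int\big(|W^+|^2-|W^-|^2\big).
\end{equation}

From now on we write $W=W^+$. We use two standard pointwise consequences of the second Bianchi identity. They are the Weitzenb\"ock formula (\cite{Derdzinski}; see \cite{LeBrun} for this form)
\begin{equation}\label{Weitz}
\Delta W=6W-6W^2+2|W|^2I
\end{equation}
and the refined Kato inequality (\cite{GL}, \cite{Yang})
\begin{equation}\label{Kato}
|\nabla W|^2\ge\tfrac53\,\big|\nabla|W|\big|^2\qquad\text{where } W\ne0 .
\end{equation}

Finally, ${\rm diam}(M,g)\le\pi$ by Myers' theorem, so the Bishop--Gromov inequality gives
\begin{equation}\label{BG}
{\rm Vol}\,B_r(q)\ge(r/\pi)^4\,V\qquad(q\in M,\ 0<r\le\pi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main}, assuming Proposition \ref{Key}]
Let $M=S^4$, and suppose that $g$ is not round. Since $\chi=2$ and $\tau=0$, the formulas \eqref{GB} give
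$$
\int|W^-|^2=\int|W|^2,\qquad 16\pi^2=2\int|W|^2+6V .
$$
In particular $W\not\equiv0$, since otherwise $g$ would have constant curvature.

We claim that $\det W\le0$ somewhere. If not, the trace-free endomorphism $W$ has exactly one positive eigenvalue at each point, and its eigenspaces form a line subbundle of $\Lambda^+$. This line bundle is trivial because $S^4$ is simply connected. A section of length $\sqrt2$ then defines an almost complex structure on $S^4$. This is impossible, since it would satisfy $c_1^2=2\chi+3\tau=4$, whereas $H^2(S^4;\mathbb Z)=0$.

Proposition \ref{Key} therefore applies. Together with \eqref{YV} it yields
$$
16\pi^2\ge\frac{1+\delta}{12}\,Y^2+\frac1{24}\,Y^2=\frac{1+\frac23\delta}{8}\,Y^2 .
$$
Thus $Y\le8\sqrt2\pi\,(1+\frac23\delta)^{-1/2}$ for every non-round $g$, and the theorem holds with
\[
\varepsilon_0=8\sqrt2\pi\,\Big(1-\big(1+\tfrac23\delta\big)^{-1/2}\Big)>0 .\qedhere
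\]
\end{proof}

\section{Two key estimates}

Let $(M,g)$ be as in \S\,2, with $W\not\equiv0$. Define functions $u\ge0$ and $\theta$ by
$$
|W|^2=6u^6,\qquad \det W=2\theta u^9,
$$
with $\theta=0$ where $W=0$, and put $U=\max_Mu>0$. Every trace-free symmetric $3\times3$ matrix $A$ satisfies $3\sqrt6\,|\det A|\le|A|^3$, so $|\theta|\le1$. Taking the inner product of \eqref{Weitz} with $W$ and using ${\rm tr}\,W^3=3\det W$, we find that the smooth function $u^6$ satisfies
\begin{equation}\label{Bochner}
\Delta u^6=\tfrac13|\nabla W|^2+12u^6-12\theta u^9 .
\end{equation}

\subsection{An integral estimate}

Define a constant $c>0$ and a function $\Phi$ by
$$
c=\frac{Y}{12}\Big(\int u^4\Big)^{-1/2},\qquad \Phi=u^6-2c\,\theta u^5+c^2u^4 .
$$
Since $\theta\le1$, we have
\begin{equation}\label{square}
\Phi\ge u^4(u-c)^2\ge0 .
\end{equation}

\begin{lemm}\label{Integral}
We have $c\le U$ and
$$
\int\Phi\ \le\ \frac16\int|W|^2-\frac{Y^2}{144}.
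$$
\end{lemm}

\begin{proof}
By \eqref{Kato}, the inequality $|\nabla u^6|^2\le\frac25u^6|\nabla W|^2$ holds where $W\neq0$. It also holds at the zeros of $W$, where both sides vanish. For $t>0$, let $u_t=(u^6+t)^{1/6}$, a smooth positive function. By \eqref{Bochner},
$$
6u_t^5\,\Delta u_t=\Delta u^6-\frac56\,\frac{|\nabla u^6|^2}{u^6+t}\ \ge\ 12u^6-12\theta u^9 .
$$
Hence $u_t(-6\Delta u_t+12u_t)\le12\,u_t^{-4}(t+\theta u^9)$, and \eqref{Yamabe} gives
$$
Y\Big(\int u_t^4\Big)^{1/2}\le12\int u_t^{-4}\,(t+\theta u^9).
$$
Now let $t\to0$. Since $t\,u_t^{-4}\le t^{1/3}$ and $u^9u_t^{-4}\le u^5$, dominated convergence gives $Y(\int u^4)^{1/2}\le12\int\theta u^5$, that is,
$$
c\int u^4\le\int\theta u^5 .
$$
The right-hand side is at most $U\int u^4$, so $c\le U$. The same inequality gives
\[
\int\Phi\ \le\ \int u^6-c^2\int u^4\ =\ \frac16\int|W|^2-\frac{Y^2}{144}.\qedhere
\]
\end{proof}

\subsection{A gradient estimate}

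Below, $C$, $C_1$ and $C_2$ denote universal positive constants, and $C$ may change from line to line.

\begin{lemm}\label{Gradient}
We have $U\ge1$ and $|\nabla W|\le C\,U^{9/2}$ on $M$.
\end{lemm}

\begin{proof}
At a maximum point of $u^6$, equation \eqref{Bochner} gives $0\ge12U^6-12U^9$. Thus $U\ge1$, and so $1+|W|\le CU^3$.

Let $F$ be the curvature of the bundle ${\rm End}(\Lambda^+)$, so that $[\nabla_j,\nabla_i]W=F_{ji}W$. Commuting derivatives and using ${\rm Ric}_g=3g$, we get
$$
\Delta\nabla_iW=\nabla_i\Delta W+3\nabla_iW+\sum_j\big(2F_{ji}\nabla_jW+(\nabla_jF_{ji})W\big).
$$
The curvature of $\Lambda^+$ is $W+I$, so $|F|\le C(1+|W|)$ and $|\nabla F|\le C|\nabla W|$. Also, $|\nabla\Delta W|\le C(1+|W|)|\nabla W|$ by \eqref{Weitz}. It follows that
$$
\Delta|\nabla W|^2\ge2\langle\Delta\nabla W,\nabla W\rangle\ge-C_1U^3|\nabla W|^2 .
$$
Put $G=|\nabla W|^2+3(C_1+1)U^3u^6$. Combining the last inequality with \eqref{Bochner} gives
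$$
\Delta G\ge U^3|\nabla W|^2-36(C_1+1)U^{12}.
$$
At a maximum point of $G$ we therefore have $|\nabla W|^2\le36(C_1+1)U^9$. Hence $|\nabla W|^2\le\max G\le39(C_1+1)U^9$ on all of $M$.
\end{proof}

\section{Proof of Proposition \ref{Key}}

We keep the notation of \S\,3. The hypothesis on $\det W$ is used only in the next lemma.

\begin{lemm}\label{Point}
If $\det W\le0$ at some point $p$, then $\Phi(q)\ge U^6/256$ at some point $q$.
\end{lemm}

\begin{proof}
Suppose first that $u(p)\ge U/2$. Since $\theta(p)\le0$, we have $\Phi(p)\ge u(p)^6\ge U^6/64$.

Suppose now that $u(p)<U/2$. Since $M$ is connected, $u$ takes both of the values $U/2$ and $U$. At least one of these differs from $c$ by $U/4$ or more. At a point $q$ where $u$ takes that value, \eqref{square} gives $\Phi(q)\ge(U/2)^4(U/4)^2=U^6/256$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
Regard $u^6$, $\theta u^5$ and $u^4$ as $O(3)$-invariant functions of the trace-free symmetric matrix $W$. They are smooth away from $0$ and positively homogeneous of degrees $2$, $\frac53$ and $\frac43$. These degrees exceed $1$, so the three functions are $C^1$, with gradients bounded by $Cu^3$, $Cu^2$ and $Cu$ respectively. Thus $\Phi$ is $C^1$ on $M$. By $c\le U$ and Lemma \ref{Gradient},
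$$
|\nabla\Phi|\le C\,(u^3+cu^2+c^2u)\,|\nabla W|\le C_2\,U^{15/2},
$$
where we may take $C_2\ge1$.

Let $q$ be the point given by Lemma \ref{Point}, and set $r=U^{-3/2}/(512\,C_2)$. Then $r<1$, and $\Phi\ge U^6/512$ on $B_r(q)$. Since $\Phi\ge0$ everywhere, \eqref{BG} gives
$$
\int\Phi\ \ge\ \frac{U^6}{512}\Big(\frac r\pi\Big)^4V=\delta V,\qquad\text{where}\quad\delta:=\frac1{512^5\,(\pi C_2)^4}.
$$
The powers of $U$ have cancelled, so $\delta$ is universal. By Lemma \ref{Integral} and \eqref{YV},
$$
\frac16\int|W|^2\ \ge\ \frac{Y^2}{144}+\delta V\ \ge\ (1+\delta)\,\frac{Y^2}{144},
$$
which is the required inequality.
\end{proof}

\begin{rmk}
The constant $C_2$ comes from pointwise linear algebra alone. Hence $\delta$ and $\varepsilon_0$ can be computed, in contrast to a constant obtained from a compactness argument. The values that this proof gives are very small.
\end{rmk}

\begin{rmk}
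The proof of Theorem \ref{Main} has to use more about $S^4$ than $\chi=2$ and $\tau=0$. Consider the product of two round $2$-spheres of curvature $3$, divided by the involution $(x,y)\mapsto(-x,-y)$. This is an oriented Einstein manifold with $\chi=2$, $\tau=0$ and $V=8\pi^2/9$. Einstein metrics realize their Yamabe constants (see \cite[\S\,2]{AES}), so $Y=12\sqrt V=8\sqrt2\pi$. Here $W^+$ has eigenvalues $2,-1,-1$ at every point, and $\Phi\equiv0$. The positive eigenline is locally spanned by the K\"ahler form, which changes sign under the involution, so it forms a nontrivial line bundle. This is the possibility that simple connectivity rules out in \S\,2.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AES} K. Akutagawa, H. Endo and H. Seshadri, {\it A gap theorem for positive Einstein metrics on the four-sphere}, Math. Ann. {\bf 373} (2019), 1329--1339; arXiv:1801.10305.

\bibitem{Anderson} M. Anderson, {\it Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. {\bf 2} (1989), 455--490.

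\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, {\it On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. {\bf 97} (1989), 313--349.

\bibitem{Besse} A. Besse, {\it Einstein Manifolds}, Springer, 1987.

\bibitem{Bohm} C. B\"ohm, {\it Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. {\bf 134} (1998), 145--176.

\bibitem{BL} K. Broder and R. Lafuente, {\it $T^2$-invariant Einstein metrics on closed $4$-manifolds}, arXiv:2610.18219.

\bibitem{CD} G. Catino and D. Dameno, {\it Conformal K\"ahler rigidity of Einstein four-manifolds}, arXiv:2607.21538.

\bibitem{Cheng} L. Cheng, {\it On positively curved Einstein four-manifolds with Euler characteristic at most three}, arXiv:2609.23337.

\bibitem{CH} J. Crisp and J. Hillman, {\it Embedding Seifert fibred $3$-manifolds and ${\rm Sol}^3$-manifolds in $4$-space}, Proc. London Math. Soc. {\bf 76} (1998), 685--710.

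\bibitem{Derdzinski} A. Derdzi\'nski, {\it Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. {\bf 49} (1983), 405--433.

\bibitem{G} M. Gursky, {\it Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere}, Math. Ann. {\bf 318} (2000), 417--431.

\bibitem{GL} M. Gursky and C. LeBrun, {\it On Einstein manifolds of positive sectional curvature}, Ann. Global Anal. Geom. {\bf 17} (1999), 315--328.

\bibitem{GM} M. Gursky and A. Malchiodi, {\it Einstein four-manifolds of positive sectional curvature and ADM mass}, arXiv:2609.30803.

\bibitem{LeBrun} C. LeBrun, {\it Einstein manifolds, self-dual Weyl curvature, and conformally K\"ahler geometry}, Math. Res. Lett. {\bf 28} (2021), 127--144.

\bibitem{Shi} W.-X. Shi, {\it Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. {\bf 30} (1989), 223--301.

\bibitem{Wu} P. Wu, {\it Einstein four-manifolds with self-dual Weyl curvature of nonnegative determinant}, Int. Math. Res. Not. (2021), 1043--1054; arXiv:1903.11818.

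\bibitem{Yang} D. Yang, {\it Rigidity of Einstein $4$-manifolds with positive curvature}, Invent. Math. {\bf 142} (2000), 435--450.

\end{thebibliography}

\end{document}
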